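# A short proof of Zapletal's preservation theorem for Noetherian balanced forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved that three regularity properties hold in cofinally Noetherian balanced extensions of the Solovay model. They concern non-meager subsets of $3^\omega$, turbulent actions, and increasing unions of sets of reals. We give a shorter proof. The first property is a corollary of the second, and the other two follow from direct interpolation arguments in a lattice with the descending chain condition. The proof also removes the $\sigma$-closure hypothesis from the third property.

## 1. Introduction

### Definitions and statement

Let $\kappa$ be inaccessible in $V$ and let $G\subset\mathrm{Coll}(\omega,<\kappa)$ be generic. The choiceless Solovay model $W$ consists of the sets hereditarily definable in $V[G]$ from reals and elements of $V$. A *model* will always mean an extension of $V$, inside $V[G]$, by a poset of size less than $\kappa$. Polish spaces and Borel sets coded in a model are interpreted in $W$.

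The following notions are from [Z1].

* For Polish spaces $X,Y$, a closed set $C\subset Y\times X$ is a *Noetherian subbasis* if there is no infinite strictly decreasing sequence of finite intersections of its sections $C_y$. For a model $M$ and $A\subset X$, put
$$C(M,A)=\bigcap\{C_y: y\in Y\cap M,\ A\subset C_y\},$$
the empty intersection being $X$.
* Models $M_0,M_1\supset M$ are *mutually Noetherian over $M$* if $C(M_{1-i},A)=C(M,A)$ for every Noetherian subbasis $C$ coded in $M$, each $i<2$, and every $A\subset X$ in $M_i$.
* Let $P$ be a Suslin poset, $Q\in V_\kappa^M$ a poset, and $\sigma\in V_\kappa^M$ a $Q$-name for a condition in $P$. The pair $(Q,\sigma)$ is *Noetherian balanced over $M$* if the following holds. Whenever $M_0,M_1$ are mutually Noetherian over $M$, and each $M_i$ contains an $M$-generic filter $F_i\subset Q$ and a condition $q_i\le\sigma/F_i$, the conditions $q_0,q_1$ are compatible.
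* $P$ is *cofinally Noetherian balanced* if every model is contained in a model $M$ such that every $p\in P\cap M$ has a Noetherian balanced pair $(Q,\sigma)$ over $M$ with $Q\Vdash\sigma\le p$.

In [Z1], balance is required for all generic extensions of $V_\kappa^M$. We have stated only the instances that lie in $W$, since these are all we use.

Let a Polish group $\Gamma$ act continuously on a Polish space $Z$. For open sets $O\ni z$ and $U\ni 1$, the *$(O,U)$-local orbit* of $z$ consists of the points $h_nz$, where
$$h_0=1,\qquad h_{k+1}h_k^{-1}\in U\quad(k<n),\qquad h_kz\in O\quad(k\le n).\tag{$*$}$$
Call the action *turbulent* if its orbits are dense and meager and, for comeager many $z$, all local orbits of $z$ are somewhere dense. We write $\lambda$ for Lebesgue measure and $\lambda^*$ for outer measure.

**Theorem.** *Let $P$ be a cofinally Noetherian balanced Suslin poset. The following hold in every $P$-generic extension of $W$.*

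1. *If $A_0,A_1\subset3^\omega$ are non-meager, there are $x_i\in A_i$ such that $\{n:x_0(n)=x_1(n)\}$ is finite.*
2. *If $\Gamma\curvearrowright Z$ is turbulent and $A_0,A_1\subset Z$ are non-meager, there are orbit equivalent points $x_0\in A_0$ and $x_1\in A_1$.*
3. *If $\mathcal A$ is a family of subsets of $[0,1]$ linearly ordered by inclusion, then $\lambda^*(\bigcup\mathcal A)=\sup_{A\in\mathcal A}\lambda^*(A)$.*

### Previous work

This is Theorem 1.1 of Zapletal [Z1], proved there as Theorems 4.2, 4.4 and 4.6. In that paper, (3) has the extra assumption that $P$ is $\sigma$-closed. The same paper shows that many algebraic posets satisfy the hypothesis, including those adding a Hamel basis or a transcendence basis. Its results are applied in [Z2, Z3].

The original proof is the only one I know. Zapletal's recent papers [Z4, Z5] simplify the general theory of balanced forcing of Larson and Zapletal [LZ]. In particular, [Z5] reproves their theorem that $M[x]\cap M[gx]=M$ when the action is turbulent and $(g,x)$ is Cohen generic. That theorem is one of the inputs to [Z1]. My comparison with [Z5] extends only to this result, in its Section 5.2; I have not examined its later sections.

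### What is new

The original proof rests on a *duplication criterion*. To show that two extensions are mutually Noetherian, it builds an uncountable family of suitably independent copies of one of them. This is done separately for each part of the theorem. The present proof uses no duplication.

| Task | In [Z1] | Here |
|---|---|---|
| Part (1) | Forcing with product graphs, several auxiliary posets, and a separate preservation argument (3.2–3.5, 4.2) | A corollary of (2), by rounding real numbers modulo 3 |
| Turbulent pairs | Duplication (2.13–2.14, 3.6–3.9) and the intersection theorem quoted from [LZ] | An explicit interpolant (Lemma 4) |
| Random pairs | Duplication in both directions, two quoted theorems on Suslin c.c.c. forcing, and a proposition on overlapping extensions (3.11–3.14, 2.11) | One measure estimate that covers both directions (Lemma 5) |
| Conclusion of (3) | $\sigma$-closure, the Lebesgue density theorem, and Fubini's theorem | Fubini's theorem and a subtraction |

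We use only basic forcing and descriptive set theory, together with Solovay's classical facts about $W$. No result of [Z1] or [LZ] is assumed.

Several ideas are borrowed. The overall amalgamation scheme and the use of Fubini's theorem in (3) come from [Z1]. Lemma 1 is a form of Solovay's uniformization argument [S]. Lemma 3 and the fact that $P$ adds no reals are standard arguments from [LZ]. Lemma 4 uses a lattice-valued Vaught transform [V] and Hjorth's argument with local orbits [H]. The pattern excluded in (L3) below appears in [Z3], and interpolation is used as a criterion for balance in [KZ].

## 2. The Solovay model

We work in $W$. A set is *$M$-definable* if it is definable in $V[G]$ from parameters in $M$, with $V$ allowed as a predicate. This includes definitions carried out in $W$. The following facts are standard; see [S] and [J].

**(S1)** Every set in $W$ is definable over some model. A real is $M$-definable if and only if it belongs to $M$. A statement with parameters in $M$ holds in $V[G]$ if and only if $\mathrm{Coll}(\omega,<\kappa)$ forces it over $M$. Any two models lie in a third, which extends each by a poset of size less than $\kappa$. Such posets have generic filters in $W$.

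**(S2)** $W$ satisfies DC and $\omega_1=\kappa$. In $W$, all subsets of Polish spaces have the Baire property and all subsets of $[0,1]^n$ are measurable. The Cohen points over a model form a comeager set, and the random points form a conull set.

**(S3)** Let $S$ be $M$-definable. A Cohen point over $M$ belongs to $S$ if and only if $S$ is comeager in some neighborhood of that point. If $S$ contains a random point over $M$, then $S$ is not null.

**(S4)** If a pair is Cohen (random) over $M$, each coordinate is Cohen (random) over the extension of $M$ by the other. If $x$ is Cohen or random over $M$, every real in $M[x]$ is $f(x)$ for an $M$-definable function $f$, obtained by evaluating a name.

**Lemma 1 (witnesses).** *Let $Z$ be a Polish space coded in $M$. Let $R$ be an $M$-definable set of pairs $(x,w)$, where $x\in Z$ and each $w$ belongs to some model. Every sufficiently large $\theta<\kappa$ has the following property: if $x\in\operatorname{dom}R$ is Cohen over $M$, then $R_x$ meets every model $N\supset M[x]$ in which $\theta$ is countable. The same holds for random points of $[0,1]$.*

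*Proof.* First fix $x$. Some element of $R_x$ lies in an extension of $M[x]$ by a poset $T$ of size less than $\kappa$. By (S1), some $t\in T$ forces that there is a $w$ which the Lévy collapse forces into $R_x$. If $\mathcal P(T)^{M[x]}$ is countable in $N$, then $N$ contains an $M[x]$-generic filter through $t$, and hence an element of $R_x$.

So there is a least $\theta(x)<\kappa$ that works for $x$. The function $x\mapsto\theta(x)$ on the generic points of $\operatorname{dom}R$ is $M$-definable. By (S3), each of its nonempty fibers is non-meager (non-null). By (S2), it therefore takes only countably many values, and these are bounded below $\kappa$. ∎

## 3. Interpolation

Fix a Noetherian subbasis $C\subset Y\times X$ and a basis $(X_n)_{n\in\omega}$ of $X$, coded in all the models under discussion. Let $L=L_C$ be the complete lattice of all intersections of sections of $C$, including $X$, ordered by inclusion.

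Identify $a\in L$ with its code $\{n:a\cap X_n\neq\emptyset\}$. Since the elements of $L$ are closed, the order is inclusion of codes. By (S1), an element of $L$ belongs to $M$ exactly when it is $M$-definable. The lattice has three properties.

**(L1)** *There is no infinite strictly decreasing sequence in $L$.* Such a sequence would give points $u_n,y_n$ with $u_n\in\bigcap_{m<n}C_{y_m}\setminus C_{y_n}$. The existence of these points is a $\mathbf\Sigma^1_1$ statement, and it is false in a model where $C$ is Noetherian. It follows that every meet is attained on a finite subfamily, and that every nonempty downward directed family has a least element.

**(L2)** *Every join and every meet is attained on a countable subfamily.* For joins, take a countable subfamily with the same union of codes.

**(L3)** *There are no sequences $(a_n),(b_n)$ in $L$ such that $a_m\le b_n\iff m\ne n$.* Otherwise the meets $b_0\wedge\dots\wedge b_n$ would strictly decrease.

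Say that an inequality $a\le b$ in $L$ is *interpolated in $M$* if $a\le d\le b$ for some $d\in L\cap M$.

**Lemma 2.** *Let $M_0,M_1\supset M$. Suppose that for every Noetherian subbasis $C$ coded in $M$ and each $i<2$, every inequality $a\le b$ in $L_C$ with $a\in M_i$ and $b\in M_{1-i}$ is interpolated in $M$. Then $M_0,M_1$ are mutually Noetherian over $M$.*

*Proof.* Let $A\in M_i$, $y\in M_{1-i}$ and $A\subset C_y$. We must show that $C(M,A)\subset C_y$. The least element of $L$ containing $A$ is $M_i$-definable, and $C_y$ is $M_{1-i}$-definable. So $A\subset d\subset C_y$ for some $d\in L\cap M$. By (L1), $d=C_{y_1}\cap\dots\cap C_{y_k}$ for some $y_1,\dots,y_k$. By Shoenfield absoluteness these can be chosen in $M$. Thus $C(M,A)\subset d\subset C_y$. ∎

**Lemma 3 (products).** *If $M_0,M_1$ are mutually generic extensions of $M$, then every inequality $a\le b$ with $a\in M_0$ and $b\in M_1$ is interpolated in $M$.*

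*Proof.* View $a,b$ as subsets of $\omega$, with names $\dot a,\dot b$ in the two factors. Let $(t_0,t_1)$ be a condition in the generic filter forcing $\dot a\subset\dot b$. The set $r=\{n:\exists t\le t_0\ \ t\Vdash n\in\dot a\}$ belongs to $M$, and $a\subset r\subset b$. Take $d=\bigvee\{c\in L:c\subset r\}$. ∎

**Lemma 4 (turbulence).** *Let $\Gamma\curvearrowright Z$ be a turbulent action coded in $M$, let $M\subset N$, and let $(g,x)\in\Gamma\times Z$ be Cohen over $N$. Then every inequality $a\le b$ with $a\in M[gx]$ and $b\in N[x]$ is interpolated in $M$.*

*Proof.* The map $(h,z)\mapsto(h^{-1},hz)$ is a homeomorphism, so $(g^{-1},gx)$ is also Cohen over $N$. Write $a=f(gx)$, where $f:Z\to L$ is $M$-definable. For nonempty open $U\subset\Gamma$, define
$$f_U(z)=\min\{d\in L: f(hz)\le d\text{ for comeager many }h\in U\},$$
$$\varphi(z)=\min\{f_U(z):1\in U\}.$$
Both minima exist by (L1): the first family is closed under finite meets, and $f_U(z)$ decreases as $U$ shrinks. Since $f_U(hz)=f_{Uh}(z)$, we have
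$$\varphi(hz)=\min\{f_U(z):h\in U\}.\tag{$**$}$$
We show that $\varphi(gx)$ is the required interpolant.

*Step 1: $a\le\varphi(gx)\le b$.* The point $g$ is Cohen over $N[x]$, and $f(gx)\le b$. By (S3), $f_U(x)\le b$ for some basic open $U\ni g$. By $(**)$ we can shrink $U$ so that $f_U(x)=\varphi(gx)$. The $N[x]$-definable set $\{h:f(hx)\le f_U(x)\}$ is comeager in $U$, so it contains $g$. Hence $a\le f_U(x)=\varphi(gx)\le b$.

*Step 2: $\varphi(gx)\in M$.* It suffices to show that every nonempty open $O\subset Z$ contains a nonempty basic open set on a comeager part of which $\varphi$ is constant. Indeed, the Cohen point $gx$ then lies in such a basic set. The corresponding constant is $M$-definable, and it equals $\varphi(gx)$ by (S3).

Let $U$ range over a countable base of symmetric open neighborhoods of $1$. The sets $S_U=\{z:\varphi(z)=f_U(z)\}$ cover $Z$, so after shrinking $O$ we can fix $U$ with $S_U$ comeager in $O$. Since $\varphi$ is a Baire measurable map into $2^\omega$, its restriction to some $S\subset S_U\cap O$, comeager in $O$, is continuous.

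If $z,hz\in S$ and $h\in U$, then $(**)$ gives $\varphi(hz)\le f_U(z)=\varphi(z)$. By symmetry, $\varphi(hz)=\varphi(z)$.

By the Kuratowski–Ulam theorem, there is $z\in S$ with somewhere dense local orbits such that
$$\Delta=\{h\in\Gamma:hz\notin O\setminus S\}$$
is comeager. The conditions $(*)$ are open in $(h_1,\dots,h_n)$, so any sequence satisfying them can be approximated by one that satisfies them and lies in $\Delta$. Along the new sequence all points $h_kz$ belong to $S$, so $\varphi(h_nz)=\varphi(z)$.

Thus the closure of $\{z'\in S:\varphi(z')=\varphi(z)\}$ contains the $(O,U)$-local orbit of $z$. It therefore contains a nonempty basic open set $O'\subset O$. By continuity, $\varphi$ is constant on $S\cap O'$. ∎

Step 2 is included to keep the proof self-contained. If one quotes $M[x]\cap M[gx]=M$, as [Z1] does, it is unnecessary, because Step 1 shows that $\varphi(gx)=f_U(x)$ lies in both models.

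**Lemma 5 (random points).** *Let $M\subset N$ and let $x\in[0,1]$ be random over $N$. Then every inequality, in either direction, between $a\in L\cap N$ and $b\in L\cap M[x]$ is interpolated in $M$.*

*Proof.* We use only (L2) and (L3), which are unchanged when the order is reversed. So assume $a\le b$. Write $b=f(x)$, where $f:[0,1]\to L$ is $M$-definable, and put
$$[c]=\{t:c\le f(t)\},\qquad T=[a]\setminus\bigcup\{[d]:d\in L\cap M,\ a\le d\}.$$
Suppose there is no interpolant. Then $x\in T$, so $\lambda(T)>0$ by (S3).

We claim that *for every rational $\delta>0$, the set $T$ is covered by countably many sets of the form $T\setminus[c]$, each of measure less than $\delta$.* Choose a finite union $J$ of rational intervals with $\lambda([a]\triangle J)<\delta/2$, and let
$$d=\bigvee\{c\in L:\lambda([c]\triangle J)<\delta/2\}.$$
Then $d$ is $M$-definable and $a\le d$, so $T\cap[d]=\emptyset$. By (L2), $[d]$ is the intersection of countably many of these sets $[c]$. Each of them satisfies $\lambda(T\setminus[c])\le\lambda([a]\setminus[c])<\delta$. This proves the claim.

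Put $\eta_{-1}=\lambda(T)$. Recursively choose sets $T_n=T\setminus[c_n]$ with
$$\lambda(T_n)<\eta_{n-1}/2,\qquad \eta_n:=\lambda\Big(T_n\setminus\bigcup_{m<n}T_m\Big)>0.$$
The claim allows this, because the sets already chosen have total measure less than $\lambda(T)$. Since $\sum_{m>n}\lambda(T_m)<\eta_n$, some point $t_n$ belongs to $T_n$ and to no other $T_m$. Then $c_m\le f(t_n)\iff m\neq n$, contradicting (L3). ∎

## 4. Proof of the theorem

### The common setup

Each forcing argument below begins with a condition $p\in P$ and finitely many names and codes. Choose a model $M$ over which these and $P$ are definable, and over which there is a Noetherian balanced pair $(Q,\sigma)$ with $Q\Vdash\sigma\le p$.

Let $P^*$ be the set of pairs $(F,q)$ such that $F\subset Q$ is $M$-generic and $q\le\sigma/F$. We treat such a pair as the condition $q$, with $F$ attached. Thus $P^*$ is nonempty and $M$-definable, lies below $p$, and is closed under strengthening. Balance says:

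> **(B)** Two elements of $P^*$ are compatible if they lie in two models that are mutually Noetherian over $M$.

We will specify one or two $M$-definable relations. Given these, take an infinite $\theta<\kappa$ large enough for Lemma 1, take $H_0,H_1\subset\mathrm{Coll}(\omega,\theta)$ mutually generic over $M$, and set
$$M_i=M[H_i],\qquad N=M[H_0,H_1].$$

As a first application, **$P$ adds no reals.** Let $\dot r$ name a subset of $\omega$, and fix $n$. Suppose that $\{q\in P^*:q\Vdash n\in\dot r\}$ and $\{q\in P^*:q\Vdash n\notin\dot r\}$ are both nonempty. By Lemma 1 for a one-point space, they meet $M_0$ and $M_1$ respectively. This contradicts (B), by Lemmas 2 and 3. So every condition in $P^*$ decides all of $\dot r$.

Consequently, $W$ and its extension have the same coded Polish spaces, turbulent actions, open sets, and sequences of closed nowhere dense sets.

### Proof of (2)

Let $p$ force that $\dot A_0,\dot A_1\subset Z$ are non-meager. Use the setup with
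$$R^i=\{(x,q):x\in Z,\ q\in P^*,\ q\Vdash x\in\dot A_i\}\qquad(i<2).$$
Every condition in $P^*$ forces $\dot A_i\subset\operatorname{dom}R^i$. So $\operatorname{dom}R^i$ is non-meager, and hence comeager in some nonempty open set $O_i$.

Since orbits are dense, the open set $\{(g,x):x\in O_0,\ gx\in O_1\}$ is nonempty. Choose $(g,x_0)$ in it that is Cohen over $N$, and let $x_1=gx_0$. Then $(g^{-1},x_1)$ is also Cohen over $N$. By (S3), $x_i\in\operatorname{dom}R^i$. By Lemma 1, there is $q_i\in P^*\cap M_i[x_i]$ forcing $x_i\in\dot A_i$.

The models $M_0[x_0]$ and $M_1[x_1]$ are mutually Noetherian over $M$. To check the hypothesis of Lemma 2, let $a\le b$ with $a\in M_1[x_1]$ and $b\in M_0[x_0]$. Lemma 4 gives $d\in M_1$ with $a\le d\le b$. Since $M_1$ and $M_0[x_0]$ are mutually generic over $M$, Lemma 3 interpolates $d\le b$ in $M$. The other direction is symmetric, using $(g^{-1},x_1)$.

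By (B), $q_0$ and $q_1$ have a common extension. It lies below $p$ and forces the orbit equivalent points $x_0,x_1$ into $\dot A_0,\dot A_1$. ∎

### Proof of (1)

Work in the extension. The translation action of the Banach space $c_0$ on $\mathbb R^\omega$ is turbulent. Its orbits are dense, and they are meager because the bounded sequences form a meager set. Moreover, two points of one orbit that lie in a convex open set are joined inside it by arbitrarily small steps along a segment.

Define $\pi:\mathbb R^\omega\to3^\omega$ by
$$\pi(u)(n)=\lfloor u(n)\rfloor\bmod 3.$$
The comeager set $(\mathbb R\setminus\mathbb Z)^\omega$ is homeomorphic to $3^\omega\times(\mathbb Z\times(0,1))^\omega$, with $\pi$ as the first projection. Hence $\pi^{-1}(A_i)$ is non-meager. Otherwise it would lie in a meager $F_\sigma$ set from $W$, and the Kuratowski–Ulam theorem in $W$ would give a meager section of that set containing $A_i$.

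Apply (2) to $\pi^{-1}(A_0)$ and $\pi^{-1}(A_1)+(\frac32,\frac32,\dots)$. We obtain $u_i\in\pi^{-1}(A_i)$ with $u_0(n)-u_1(n)\to\frac32$. For all large $n$ this difference lies between $1$ and $2$, so $\lfloor u_0(n)\rfloor-\lfloor u_1(n)\rfloor\in\{1,2\}$. Thus $\pi(u_0)\in A_0$ and $\pi(u_1)\in A_1$ agree in only finitely many places. ∎

### Proof of (3)

We first show that in the extension every chain $\mathcal A$ of subsets of $[0,1]$ satisfies
$$\lambda^*\Big(\bigcup\mathcal A\Big)\le2\sup_{A\in\mathcal A}\lambda^*(A).\tag{$\dagger$}$$

Let $s>0$ be rational, and let $p$ force that $\dot{\mathcal A}$ is a chain of sets of outer measure less than $s$. Use the setup with the relation $R$ consisting of all $(x,(q,O))$ such that $q\in P^*$, $O$ is a (coded) open set with $\lambda(O)<s$, and
$$q\Vdash\exists A\in\dot{\mathcal A}\ \ (x\in A\subset O).$$
Let $S=\operatorname{dom}R$. As there are no new reals, every condition in $P^*$ forces $\bigcup\dot{\mathcal A}\subset S$. So it suffices to show that $\lambda(S)\le2s$. Suppose not.

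For $x\in S$ random over $N$, Lemma 1 gives a pair
$$(q_i(x),O_i(x))\in R_x\cap M_i[x].$$
To make this a function in $W$, fix in $M_i$ a well-ordering of the random-forcing names of rank less than $\kappa$, and use the first name whose value at $x$ lies in $R_x$. By Fubini's theorem, the pairs $(x_0,x_1)\in S^2$ with
$$x_1\notin O_0(x_0)\quad\text{and}\quad x_0\notin O_1(x_1)$$
form a set of measure at least $\lambda(S)^2-2s\lambda(S)>0$. Choose such a pair that is random over $N$.

The models $M_0[x_0]$ and $M_1[x_1]$ are mutually Noetherian over $M$. By Lemma 2 and symmetry, it is enough to interpolate $a\le b$ with $a\in M_1[x_1]$ and $b\in M_0[x_0]$.

* Since $x_0$ is random over $N[x_1]$, Lemma 5 gives $d_0\in M_0$ with $a\le d_0\le b$.
* Since $x_1$ is random over $N$, Lemma 5 gives $d_1\in M_1$ with $a\le d_1\le d_0$.
* Lemma 3 interpolates $d_1\le d_0$ in $M$.

By (B), $q_0(x_0)$ and $q_1(x_1)$ have a common extension. It forces that one member of the chain contains $x_0$ but not $x_1$, while another contains $x_1$ but not $x_0$. This contradiction proves $(\dagger)$.

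It remains to remove the factor $2$. Work in the extension, with $\mathcal A$ a nonempty chain. Put $m=\sup_{A\in\mathcal A}\lambda^*(A)$ and fix $\varepsilon>0$. Choose $B\in\mathcal A$ with $\lambda^*(B)>m-\varepsilon$, and an open set $O\supset B$ with $\lambda(O)<m+\varepsilon$.

Every $A\in\mathcal A$ satisfies $\lambda^*(A\setminus O)\le\varepsilon$. This is trivial if $A\subset B$. If $A\supset B$, then for every open $U\supset A$,
$$\lambda^*(A\setminus O)\le\lambda(U\setminus O)=\lambda(U)-\lambda(U\cap O)\le\lambda(U)-\lambda^*(B),$$
and we take the infimum over $U$. No choice is needed here, since $U$ and $O$ belong to $W$.

Applying $(\dagger)$ to the chain $\{A\setminus O:A\in\mathcal A\}$ gives
$$\lambda^*\Big(\bigcup\mathcal A\Big)\le\lambda(O)+2\varepsilon<m+3\varepsilon.$$
Hence $\lambda^*(\bigcup\mathcal A)\le m$. The reverse inequality holds by monotonicity. ∎

## References

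[H] G. Hjorth, *Classification and Orbit Equivalence Relations*, American Mathematical Society, 2000.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[KZ] J. Kowalczyk and J. Zapletal, *More on the Boolean Prime Ideal Theorem*, arXiv:2607.16747.

[LZ] P. Larson and J. Zapletal, *Geometric Set Theory*, American Mathematical Society, 2020.

[S] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.

[V] R. Vaught, *Invariant sets in topology and logic*, Fund. Math. 82 (1974), 269–294.

[Z1] J. Zapletal, *Noetherian spaces in choiceless set theory*, arXiv:2101.03434.

[Z2] J. Zapletal, *Coloring triangles and rectangles*, arXiv:2108.09845.

[Z3] J. Zapletal, *Coloring closed Noetherian graphs*, arXiv:2203.02316.

[Z4] J. Zapletal, *Independence relations in the Solovay model I*, arXiv:2508.06449.

[Z5] J. Zapletal, *Independence relations in the Solovay model II*, arXiv:2606.27011.
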